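\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bM}{\mathbf M}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bm}{\mathbf m}
\newcommand{\cM}{\mathcal M}

\title{Standing Waves of Any Period in a Piecewise Smooth 1D Lattice:\\
Incommensurate Waves, Random Arrays, and the Window of Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the linear stability problem for the exact standing waves (SW's) found by
Panda, Lahiri, Roy and Lahiri in a piecewise smooth discrete non-linear Schr\"odinger
(DNLS) model. Such a wave has one large-amplitude site in every $N$, with a phase step
$\delta$ between these sites. Stability was known for $\delta=\pi$ and $N=2,3$.
For every $N\ge2$ and every $\delta$, commensurate or not, we prove that the wave is
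stable if and only if $\cos\delta\le0$ and the non-linearity lies in a single closed
window. The ends of the window are determined by the critical values of one explicit
function. We give a parameter region that lies inside the window for all $N$ and all
such $\delta$ at once. For large $N$ the window tends to the stability interval of a
single breather. Thus stable incommensurate SW's exist for every $N$. Some waves are
unstable where they first appear and become stable as the non-linearity grows.
We also treat infinite arrays with arbitrary spacings, for instance random ones.
Arrays with alternating signs are stable below an explicit threshold that depends on
the array only through its least spacing. This threshold is optimal when the frequency
or the least spacing is large.
\end{abstract}

\section{Introduction}

Non-linear lattices support time-periodic excitations that extend over the whole chain.
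Many of them can be regarded as infinite arrays of discrete breathers~\cite{Aubry}.
Their stability is harder to decide than that of a single breather. The slow phase
oscillations of the array form bands, and these bands can meet each other or the
phonon bands.

For the cubic DNLS equation, the stability of plane waves is classical~\cite{KP}.
Standing waves (SW's) were studied by Morgante, Johansson, Kopidakis and
Aubry~\cite{M1,M2}. They found oscillatory instabilities at small amplitude, and
stability of suitably coded waves at sufficiently weak coupling. Later work gave
rigorous stability criteria for finitely many breathers, at weak coupling~\cite{PKF}
or at large separation~\cite{PKS}. There is also a sufficient condition for the
instability of periodic waves in a periodic potential~\cite{BR}.

To obtain exact results at finite coupling, Panda, Lahiri, Roy and Lahiri~\cite{PLRL}
used the piecewise smooth model of~\cite{LPR1,LPR2}. They constructed SW's with one
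large-amplitude site in every $N$ and an arbitrary phase step $\delta$. By following
the Floquet multipliers of a transfer matrix, they found windows of stability for
$\delta=\pi$ and $N=2,3$. They did not decide the stability of incommensurate waves,
and they proposed random arrays as a further problem.

Here we classify the whole family. Theorem~\ref{th:window} gives a necessary and
sufficient condition for stability for all $N$, $\delta$, frequencies outside the
phonon band, and strengths of non-linearity. It needs no small parameter, and it shows
that the stable values of the non-linearity always form one interval.
Theorem~\ref{th:explicit} locates this interval explicitly in several regimes.
Theorem~\ref{th:random} treats arrays with arbitrary spacings, for which Floquet theory
is not available. We know of no earlier results of this kind for the model.

Several ideas are borrowed. The reduction to a Bloch problem is standard for non-linear
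Bloch waves~\cite{WN}. Sukhorukov and Kivshar~\cite{SK} combined it with the elimination
of the linear medium between thin non-linear layers, in the closest continuum analogue
of our problem. The condition $\cos\delta\le0$ is familiar from plane waves~\cite{KP},
and the role of alternating signs from~\cite{Aubry,PKF}. The conserved form in
section~\ref{s:random} is an instance of definitisation~\cite{Langer}, and the instability
argument there is in the spirit of Jones and Grillakis~\cite{Jones,Grillakis}.

Section~2 recalls the model, and section~3 describes the periodic and irregular arrays.
Section~4 derives the dispersion relation and proves the classification. Section~5 gives
the explicit windows, treats irregular arrays, and ends with concluding remarks.

\section{The DNLS-like model and its breathers}

With $(\Delta\psi)_n=\psi_{n+1}+\psi_{n-1}$, the model is
\begin{equation}\label{model}
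i\dot\psi_n+(\Delta\psi)_n+\gamma\max\Big(1-\frac1{|\psi_n|},0\Big)\psi_n=0 .
\end{equation}
A site is \emph{high} if $|\psi_n|>1$ and \emph{low} if $|\psi_n|<1$. We consider
solutions $\psi_n=\phi_ne^{i\Omega t}$ with
\[
\Omega=2\cosh\kappa=\lambda+1/\lambda>2,\qquad \lambda=e^{-\kappa}<1,\qquad\gamma>0 .
\]
In the notation of~\cite{PLRL}, $\Omega=-\omega$. The map $\psi_n\to(-1)^n\psi_n^*$
reverses the signs of $\Omega$ and $\gamma$, and so covers the other side of the
phonon band.

The one-site breather exists for $\gamma>1+1/\lambda$ and loses stability at
\begin{equation}\label{gbar}
\bar\gamma=\big(1+\tfrac12\Omega^2\big)\sqrt{\Omega^2-4}.
\end{equation}
The interval between these values is non-empty for
$\lambda<\lambda_c\approx0.6948$~\cite{LPR2}.

In all our solutions a high site has two low neighbours. If its amplitude is $b$, then
\eqref{model} gives $\gamma(b-1)>\Omega b-2>\Omega(b-1)$. Hence
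\begin{equation}\label{key}
\gamma>\Omega
\end{equation}
whenever such a solution exists. We use this inequality repeatedly.

\section{Commensurate, incommensurate and irregular SW solutions}

\subsection{Periodic arrays}

Fix $N\ge2$. For $E=2\cosh s$ define the monic polynomials
\[
T(E)=2\cosh Ns,\qquad W(E)=\frac{\sinh Ns}{\sinh s}=\prod_{j=1}^{N-1}(E-e_j),
\qquad e_j=2\cos\frac{\pi j}N .
\]
They satisfy $T'=NW$. Consider $E-\Delta$ on sequences with $a_{n+N}=e^{i\theta}a_n$.
Eliminating the sites $1,\dots,N-1$ leaves the Schur complement
\begin{equation}\label{M}
M(E,\theta)=\frac{T(E)-2\cos\theta}{W(E)}=E-\sum_{j=1}^{N-1}\frac{\mu_j}{E-e_j},
\qquad \mu_j=\frac4N\sin^2\frac{\pi j}N\,\big(1-(-1)^j\cos\theta\big).
\end{equation}
The sum of the $\mu_j$ is $2$ for $N\ge3$, and $2+2\cos\theta$ for $N=2$. Primes on $M$
denote $E$-derivatives. For $E>e_1$, the function $M$ is concave in $E$, satisfies
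$M\le E$ and $M'\ge1$, and increases with $\theta\in[0,\pi]$. We also have
\begin{equation}\label{ends}
M(E,0)=2\sinh s\,\tanh\frac{Ns}2,\qquad
\hat g_N:=M(\Omega,\pi)=2\sinh\kappa\,\coth\frac{N\kappa}2\le\Omega .
\end{equation}
Thus $M(E,0)$ is non-decreasing in $N$ for $E\ge2$, while $\hat g_N$ decreases with $N$.

The SW of~\cite{PLRL} has its high sites at the multiples of $N$. For $0\le m<N$,
\begin{equation}\label{SW}
\phi_{kN+m}=b\,e^{ik\delta}\,
\frac{\sinh(N-m)\kappa+e^{i\delta}\sinh m\kappa}{\sinh N\kappa},
\qquad b=\frac{\gamma}{\gamma-g},\qquad g=M(\Omega,\delta)>0 .
\end{equation}
The modulus is convex in $m$ and symmetric about $N/2$. The wave therefore exists
exactly when
\begin{equation}\label{exist}
\gamma>g/(1-\rho),\qquad \rho=|\phi_1|/b\le2/\Omega .
\end{equation}
It is commensurate if $\delta/2\pi$ is rational and incommensurate otherwise. By
complex conjugation and time reversal we may take $0\le\delta\le\pi$.

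\subsection{Irregular arrays}\label{s:irr}

Now let the high sites be $n_k$, $k\in\mathbb Z$, with arbitrary spacings
$\ell_k=n_{k+1}-n_k\ge N\ge 2$. For $E\notin[-2,2]$, eliminating the low sites from
$E-\Delta$ gives the operator
\begin{equation}\label{bM}
\bM(E)=E-F^*(E-\Delta_{\rm low})^{-1}F
\end{equation}
on the high sites. Here $\Delta_{\rm low}$ is the restriction of $\Delta$ to the low
sites, and $F$ is the coupling from high to low sites. For $E=2\cosh s>2$,
\begin{equation}\label{form}
\langle v,\bM(E)v\rangle=\sum_k\frac{\sinh s}{\sinh\ell_ks}
\Big[\cosh(\ell_ks)\big(|v_k|^2+|v_{k+1}|^2\big)-2\,{\rm Re}\,v_k^*v_{k+1}\Big].
\end{equation}
These formulae give
\begin{equation}\label{comp}
M(E,0)\le\bM(E)\le E,\qquad \bM'(E)\ge1\qquad(E>2),
\end{equation}
where $M$ is the function \eqref{M} for the period $N$.

An \emph{alternating array} is a bounded real solution with $\phi_{n_k}=(-1)^kb_k$ and
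$b_k>1$. Its amplitudes solve $(\gamma-\widetilde\bM)b=\gamma\mathbf 1$, where
$\widetilde\bM$ is $\bM(\Omega)$ with the off-diagonal signs reversed. The entries of
$\widetilde\bM$ are non-negative. Its row sums are
$\frac12(\hat g_{\ell_{k-1}}+\hat g_{\ell_k})\le\hat g_N$. For $\gamma>\hat g_N$ the
Neumann series gives the unique bounded solution, and
\begin{equation}\label{bk}
1<b_k\le\gamma/(\gamma-\hat g_N).
\end{equation}
At the other sites $|\phi_n|\le\lambda\sup_k b_k$. Hence the alternating array exists,
for every such sequence of spacings, if $\gamma>\hat g_N/(1-\lambda)$.

\section{Linear stability analysis}

We call a wave \emph{stable} if the frequency spectrum of the linearised equation on
$\ell^2(\mathbb Z)$ is real. This section concerns the waves \eqref{SW}.

\subsection{The dispersion relation}

Let $P$ be the projection on the high sites, and put
\[
H=\Delta+gP,\qquad h=\frac\gamma{2b}=\frac{\gamma-g}2 .
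\]
Insert $\psi_n=(\phi_n+a_ne^{ipt}+v_n^*e^{-ip^*t})e^{i\Omega t}$ in \eqref{model} and
linearise:
\begin{equation}\label{lin}
(\Omega+p-H)a=hP\big(a+e^{2in\delta/N}v\big),\qquad
(\Omega-p-H)v=hP\big(v+e^{-2in\delta/N}a\big).
\end{equation}
In the variables $e^{-in\delta/N}a_n$ and $e^{in\delta/N}v_n$, this system has period
$N$ for \emph{every} $\delta$. Its spectrum therefore consists of the $p$ for which
there is a solution with
\[
a_{n+N}=e^{i(\delta-q)}a_n,\qquad v_{n+N}=e^{-i(\delta+q)}v_n,\qquad q\text{ real}.
\]
This is also the set of $p$ with a bounded solution, which is the definition used
in~\cite{PLRL}.

Set $m_\pm=M(\Omega\pm p,\delta\mp q)-g$. Eliminating the low sites gives
\begin{equation}\label{cM}
\cM=\begin{pmatrix}m_+-h&-h\\-h&m_--h\end{pmatrix},\qquad
\det\cM=m_+m_--h(m_++m_-).
\end{equation}
Write $D=T-gW$, $W_\pm=W(\Omega\pm p)$ and
$d_\pm=W_\pm m_\pm=D(\Omega\pm p)-2\cos(\delta\mp q)$. The characteristic polynomial
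of the $2N\times2N$ Bloch problem is
\begin{equation}\label{chi}
\chi(p,q)=W_+W_-\det\cM=d_+d_--h(W_+d_-+W_-d_+)=d_+d_-\,(1-h\Phi),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(p,q)=\frac1{m_+}+\frac1{m_-}
\end{equation}
does not depend on $\gamma$. The polynomial $\chi$ has degree $2N$ in $p$ and leading
coefficient $(-1)^N$, and $\chi(-p,-q)=\chi(p,q)$. The wave is stable if and only if
all its zeros are real for every $q$.

In particular, the spectrum has at most $2N$ connected pieces even for an
incommensurate wave. This differs from the Cantor-like spectra of~\cite{M1,M2}, because
the modulus of \eqref{SW} is periodic.

\subsection{Bands and Krein signatures}

The Bloch eigenvalues $E_1(\theta)\ge\dots\ge E_N(\theta)$ of $H$ are the zeros of
$D-2\cos\theta$, and $E_1(\delta)=\Omega$. The diagonal element of the resolvent at
the high site is
\begin{equation}\label{res}
\frac1{M(E,\theta)-g}=\sum_{j=1}^N\frac{w_j(\theta)}{E-E_j(\theta)},\qquad w_j\ge0 .
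\end{equation}
Put $\Lambda=\Omega-e_1>\Omega-2$.

\begin{lemma}\label{l:bands}
(a) Always $E_1>e_1\ge E_2$. Moreover $W(E_2(\theta))<0$ unless $\cos\theta=-1$. If
$\sin\theta\neq0$, the $E_j$ are distinct and all $w_j$ are positive.

(b) On $0<\theta<\pi$ one has $dE_1/d\theta<0$ and $dw_1/d\theta>0$. Also $E_1$ is a
strictly concave function of $\cos\theta$.

(c) $|E_1(\theta)-\Omega|<\Lambda$ for all $\theta$.
\end{lemma}

\begin{proof}
(a) The function $M$ increases from $-\infty$ to $+\infty$ between consecutive poles.
If $\sin\theta\ne0$, all the $e_j$ are poles, and they strictly interlace the $E_j$.
The pole at $e_1$ is absent only for $\cos\theta=-1$. Then $M(e_1,\pi)=0<g$, so
$E_1>e_1=E_2$. For $N\ge3$ the pole at $e_2$ is absent only for $\cos\theta=1$. Then
$M(e_2,0)=0<g$, so still $e_2<E_2<e_1$.

(b) The polynomial $D+2$ has only real zeros, and the largest one, $E_1(\pi)$, is
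simple. So $D'>0$ and $D''>0$ on $[E_1(\pi),\infty)$. Since $D(E_1)=2\cos\theta$, the
claims about $E_1$ follow. Next,
\[
1/w_1=M'(E_1,\theta)=N-g\,W'(E_1)/W(E_1),
\]
and $W'/W$ has a negative derivative to the right of $e_1$. This gives $dw_1/d\theta>0$.

(c) The lower bound is part of (a). For the upper bound it suffices to show that
$M(\Omega+\Lambda,0)>\hat g_N$. Write $\Omega+\Lambda=2\cosh s$. Then
\[
\sinh^2\frac s2=2\sinh^2\frac\kappa2+\sin^2\frac\pi{2N},\qquad
\sin^2\frac\pi{2N}\ge\frac2{N^2}.
\]
Hence $\sinh^2s\ge2\sinh^2\kappa+8/N^2$. Also
$\sinh(Ns/2)\ge N\sinh(s/2)\ge\sqrt2$, so $\tanh^2(Ns/2)\ge2/3$. Finally
$\sinh(N\kappa/2)\ge(N/2)\sinh\kappa$. Therefore
\[
\sinh^2\kappa\,\coth^2\frac{N\kappa}2\le\sinh^2\kappa+\frac4{N^2}
\le\frac34\sinh^2s\,\tanh^2\frac{Ns}2 ,
\]
and \eqref{ends} completes the proof.
\end{proof}

By \eqref{res},
\begin{equation}\label{poles}
\Phi=\frac{w_x}{p-x}+\frac{w_y}{y-p}+R(p,q),
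\end{equation}
where
\begin{gather*}
x=E_1(\delta-q)-\Omega,\quad y=\Omega-E_1(\delta+q),\quad
w_x=w_1(\delta-q),\quad w_y=w_1(\delta+q),\\
R=\sum_{j\ge2}\Big[\frac{w_j(\delta-q)}{p+\Omega-E_j(\delta-q)}
+\frac{w_j(\delta+q)}{\Omega-E_j(\delta+q)-p}\Big].
\end{gather*}
The poles $x,y$ come from the phase oscillations of the array, and those of $R$ from
the phonons. With $\alpha=E_2(\delta-q)-\Omega$ and $\beta=\Omega-E_2(\delta+q)$,
Lemma~\ref{l:bands} gives
\[
\alpha\le-\Lambda<x,\,y<\Lambda\le\beta .
\]
On $(\alpha,\beta)$ the function $R$ is non-negative and convex in $p$.

At a real solution of $\Phi=1/h$, the components $a$ and $v$ are the two resolvents
applied to the same vector at the high site. The Krein signature, that is, the sign of
$\sum(|a_n|^2-|v_n|^2)$ over one cell, is therefore the sign of $-\partial_p\Phi$.
Collisions of opposite signatures occur at the critical values of $\Phi$.

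For the rest of this subsection let $\pi/2\le\delta\le\pi$. For $0<q<\pi$,
Lemma~\ref{l:bands}(b) gives the following facts.
\begin{itemize}
\item If $\delta<\pi$, then $w_y>w_x$.
\item If $\delta=\pi$, then $w_y=w_x$ and $y=-x<0$.
\item If $\delta=\pi/2$, then $0<x<y$.
\end{itemize}
If $\delta>\pi/2$, then $y=-x<0$ at $q=\pi$. Thus the analytic function $x-y$ of $q$
never vanishes identically. Call $q\in(0,\pi)$ \emph{regular} if
$\sin(\delta\pm q)\ne0$ and $x\ne y$. All but finitely many $q$ are regular. Put
\[
I_-=(\alpha,\min(x,y)),\qquad I_+=(\max(x,y),\beta).
\]

\begin{lemma}\label{l:shape}
(a) $\chi(\beta,q)>0$ unless $\cos(\delta+q)=-1$. If $x\ne y$, then $\chi$ has no zero
in the closed interval between $x$ and $y$.

(b) For regular $q$, $\chi$ has at least $N-2$ zeros below $\alpha$ and at least $N-2$
above $\beta$. It is positive at $\alpha$ and at $\beta$.

(c) Let $q$ be regular and $y<x$. Then $\Phi\to+\infty$ at both ends of $I_-$ and of
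$I_+$. On $I_-$ it is positive and strictly convex.

(d) Let $q$ be regular and $x<y$. Then $\Phi$ runs from $+\infty$ to $-\infty$ on $I_-$,
and from $-\infty$ to $+\infty$ on $I_+$. On $I_-$ it has at most two critical points
$p'\le p''$, and its critical values are positive. Counted with multiplicity,
$\Phi=1/h$ has three solutions in $I_-$ if $\Phi(p')\le1/h\le\Phi(p'')$, and one
otherwise.
\end{lemma}

\begin{proof}
(a) At $p=\beta$ we have $d_-=0$ and $d_+>0$. So $\chi=-hW(E_2(\delta+q))\,d_+$, and
Lemma~\ref{l:bands}(a) applies. Between $x$ and $y$ we have $W_\pm>0$, and $m_\pm$ do
not both vanish. If $y\le p\le x$, then $m_\pm\le0$ and $\det\cM>0$. If $x\le p\le y$,
then $m_\pm\ge0$. By \eqref{key},
\begin{equation}\label{trace}
m_++m_-\le2(\Omega-g)<4h\qquad(|p|<\Lambda).
\end{equation}
Hence $m_+m_-\le\frac14(m_++m_-)^2<h(m_++m_-)$, and $\det\cM<0$.

(b) On each side, $R$ has $N-1$ poles with residues of one sign. Between two consecutive
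ones, $\Phi$ takes every real value. The signs at $\alpha$ and $\beta$ follow from (a)
and the symmetry of $\chi$.

(c) This follows from \eqref{poles} and $w_y\ge w_x$.

(d) The limits follow from \eqref{poles}. For any pole $p_0\ne x$, the ratio
$(x-p)/|p-p_0|$ has a negative derivative on $I_-$. So both $(x-p)\Phi$ and
$(x-p)^3\partial_p^2\Phi$ have negative derivatives there. The first fact says
$(x-p)\partial_p\Phi<\Phi$, so critical values are positive. The second says that
$\partial_p^2\Phi$ has just one zero, which is simple. Thus $\Phi$ is first convex and
then concave, and the count follows.
\end{proof}

\subsection{Determination of the window of stability}

For regular $q$ define two positive quantities $V(q)\le U(q)$ as follows.
\begin{itemize}
\item If $y<x$, let $V=\max(\min_{I_-}\Phi,\ \min_{I_+}\Phi)$ and $U=\infty$.
\item If $x<y$, let $V=\Phi(p')$ and $U=\Phi(p'')$. If there is no critical point in
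$I_-$, let $V=U=\infty$.
\end{itemize}
Taking extrema over regular $q$, set
\begin{equation}\label{window}
\gamma_-=g+\frac2{\inf_qU(q)},\qquad\gamma_+=g+\frac2{\sup_qV(q)} .
\end{equation}
These numbers depend only on $N$, $\delta$ and $\Omega$.

\begin{theorem}\label{th:window}
Let $N\ge2$, $0\le\delta\le\pi$ and $\Omega>2$, and let $\gamma$ satisfy the existence
condition \eqref{exist}. The wave \eqref{SW} is stable if and only if
\[
\cos\delta\le0\qquad\text{and}\qquad\gamma_-\le\gamma\le\gamma_+ .
\]
\end{theorem}

\begin{proof}
\emph{Instability for $\cos\delta>0$.} Take $q=\pi$ and $p=i\sigma$ with $\sigma\ge0$.
Then $m_-=m_+^*$, so $\Phi$ is real and continuous in $\sigma$. At $\sigma=0$ we have
$0<m_\pm<2h$ by \eqref{M} and \eqref{trace}, so $h\Phi>1$. As $\sigma\to\infty$,
$\Phi\to0$. Hence $\chi$ has a non-zero imaginary zero. From now on $\cos\delta\le0$.

\emph{Sufficiency.} The inequalities on $\gamma$ say that $V(q)\le1/h\le U(q)$ for all
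regular $q$. Lemma~\ref{l:shape} then gives four zeros of $\chi$ in $(\alpha,\beta)$ and
$2N-4$ real zeros outside. These are all the zeros. Continuity and symmetry extend the
conclusion to every $q$.

\emph{Necessity.} Suppose that the wave is stable. Order the zeros as
$r_1(q)\le\dots\le r_{2N}(q)$. They are continuous and $2\pi$-periodic. For a single
$q$, the zeros could be real and yet lie in the wrong intervals. We exclude this by
continuation in $q$.

\emph{Step 1: $\alpha<r_{N-1}$ and $r_{N+2}<\beta$ for all regular $q$.}
At $q=0$ the first two terms of \eqref{poles} cancel, so
\begin{equation}\label{q0}
\chi(p,0)=d_+d_-\,\big(1-hR(p,0)\big),\qquad d_+d_-=-D'(\Omega)^2p^2+O(p^4).
\end{equation}
The function $R(p,0)$ is even. On the imaginary axis it is real and tends to zero.
Stability therefore forces
\begin{equation}\label{VK}
hR(0,0)\le1 .
\end{equation}
If equality holds, $\chi(\cdot,0)$ vanishes to order at least four at $0$. Then four
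zeros lie in $(\alpha,\beta)$ for small $q$. If the inequality is strict, choose a small
$p_0>0$ with $\chi(\pm p_0,0)<0$. For small regular $q$, two zeros lie near $0$.
By Lemma~\ref{l:shape}(b), one more lies in each of $(\alpha,-p_0)$ and $(p_0,\beta)$.
In both cases, Lemma~\ref{l:shape}(b) shows that $r_{N+2}<\beta$ for small regular $q$.

By Lemma~\ref{l:shape}(a), $r_{N+2}-\beta$ can vanish only at the point $q=\pi-\delta$
of the circle. The circle with one point removed is connected. So $r_{N+2}<\beta$ at
all its other points. The symmetry $(p,q)\to(-p,-q)$ gives $r_{N-1}>\alpha$ for regular
$q$.

\emph{Step 2: $r_N<\min(x,y)$ for $0<q<\pi$.}
First, equality never occurs. For $x\ne y$ this is Lemma~\ref{l:shape}(a). If $x=y$,
then $\delta<\pi$, and \eqref{chi} and \eqref{poles} give
\[
\partial_p\chi(x,q)=h\,D'(\Omega+x)\,D'(\Omega-x)\,(w_x-w_y)<0 .
\]
But $\chi=(-1)^N\prod_j(p-r_j)$ has $\partial_p\chi\ge0$ at $r_N$. So $r_N\ne x$. It
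remains to check the inequality for one value of $q$.

Let $\delta>\pi/2$. At $q=\pi$ the polynomial $\chi$ is even, so $r_N\le0$. It has no
zero in $[y,x]=[-x,x]$. Hence $r_N<y$ at and near $q=\pi$.

Let $\delta=\pi/2$ and let $q>0$ be small. Then $0<x<y=O(q)$, and $w_y-w_x\ge c_1q$
with $c_1>0$ by Lemma~\ref{l:bands}(b). On $I_+$,
\[
\partial_p\Phi\ge\frac{w_y-w_x}{(p-y)^2}+\partial_pR(p,q).
\]
The function $R$ is smooth near $(0,0)$, strictly convex in $p$, and even at $q=0$.
Hence $\partial_pR(p,q)\ge\partial_pR(y,q)\ge-c_2q$ on $I_+$. Fix $p_0\in(0,\Lambda)$
with $c_2p_0^2<c_1$. Then $\partial_p\Phi>0$ for $y<p\le p_0$. For $p\ge p_0$ and
small $q$, we have $\partial_pR(p,q)\ge\partial_pR(p_0,q)>0$. So $I_+$ contains exactly
one zero of $\chi$. By Step~1 the other three lie in $I_-$, and $r_N<x$.

\emph{Step 3.} Let $q$ be regular. By Steps 1 and 2, the intervals $I_\pm$ together
contain four zeros, and $I_-$ contains at least two. If $y<x$, convexity allows exactly
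two in $I_-$, so the other two lie in $I_+$. Hence $V\le1/h$. If $x<y$,
Lemma~\ref{l:shape}(d) gives $V\le1/h\le U$. This proves
$\gamma_-\le\gamma\le\gamma_+$.
\end{proof}

The window may be empty. When it is not, a wave that loses stability at $\gamma_+$
never regains it at larger $\gamma$. We now locate the window.

\section{Details of the stability window}

\subsection{Test frequencies}

We compare every wave with the Bloch mode $q=\pi$ of the wave $\delta=\pi$. For
$0<p<\Lambda$ put
\[
A(p)=M(\Omega+p,0)-\hat g_N,\qquad B(p)=\hat g_N-M(\Omega-p,0).
\]
Concavity gives $B>A$. By Lemma~\ref{l:bands}(c), the set $J_N$ on which $A>0$ is a
non-empty interval ending at $\Lambda$. On $J_N$ define
\begin{equation}\label{Gamma}
\Gamma_N(p)=\hat g_N+\frac{2AB}{B-A}.
\end{equation}
For example,
\begin{equation}\label{G2}
\Gamma_2(p)=\Omega+\frac{p^2(\Omega^2+8-p^2)-16}{4\Omega}.
\end{equation}
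This polynomial has its maximum $2\Omega+\Omega^3/16$ at $p^2=(\Omega^2+8)/2$.

For $\gamma>\hat g_N$ set $\hat h=(\gamma-\hat g_N)/2$ and $\tau=\hat h/(\hat h+B)$.
Direct substitution gives
\begin{equation}\label{Q}
Q:=M(\Omega+p,0)+\tau^2M(\Omega-p,0)-(1+\tau^2)\gamma+(1+\tau)^2\hat h
=A-\frac{B\hat h}{B+\hat h}.
\end{equation}
So $Q$ has the sign of $\Gamma_N(p)-\gamma$.

\begin{lemma}\label{l:test}
Consider an existing wave \eqref{SW} with $\cos\delta\le0$ and $N\ge N_0\ge2$. Let
$0<\check p<\hat p\le\Omega-2$ with $\hat p\in J_{N_0}$, and write
$M'=M'(\Omega,\delta)$. The wave is stable if
\[
\check p\,W(\Omega-\check p)\ge2\qquad\text{and}\qquad
g+2M'\Big(\check p+\frac{2\Omega}{N-1}\Big)\le\gamma\le\Gamma_{N_0}(\hat p).
\]
\end{lemma}

\begin{proof}
Let $q$ be regular. Take $\tau$, $\hat h$ and $Q\ge0$ from \eqref{Q}, for the period
$N_0$ and $p=\hat p$. At $p=\hat p$, the quadratic form of $\cM$ on the vector
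$(1,-\tau)$ equals
\[
M(\Omega+\hat p,\delta-q)+\tau^2M(\Omega-\hat p,\delta+q)-(1+\tau^2)\gamma+(1+\tau)^2h .
\]
This is at least $Q$, by the monotonicity in $\theta$ and $N$ noted in section~3.1.
On the vector $(1,1)$ the form is negative, by \eqref{trace}. Hence $\chi(\hat p,q)\le0$.
The vector $(-\tau,1)$ gives $\chi(-\hat p,q)\le0$ in the same way.

We shall find $z\in[0,\check p]$ with $\chi(-z,q)>0$. Since $\chi>0$ at $\alpha$ and
$\beta$, this gives four zeros in $(\alpha,\beta)$, and stability follows from
Lemma~\ref{l:shape}(b). For $\delta=\pi$ take $z=0$, where $m_\pm<0$. Otherwise put
$\nu=2\sin\delta\sin q\in(0,2]$. For $0<z\le\check p$ let
$c=[W(\Omega+z)/W(\Omega-z)]^{1/2}$. Since $\sum e_j=0$,
\[
\log c=\sum_j{\rm artanh}\frac z{\Omega-e_j}\ge\sum_j\frac z{\Omega-e_j}
\ge\frac{(N-1)z}\Omega .
\]
From $(c+1)/(c-1)<1+2/\log c$ and the lower bound on $\gamma$, we obtain
\begin{equation}\label{hc}
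h(c-1)>M'z(c+1).
\end{equation}
The continuous function $W(\Omega+z)[h(1-1/c)-M'z]$ vanishes at $z=0$. By \eqref{hc},
its value at $\check p$ exceeds
$M'\check p\,W(\Omega+\check p)/c\ge\check p\,W(\Omega-\check p)\ge2$. Choose $z$ at
which it equals $\nu$.

Because $\cos\delta\le0$, we have $2\cos(\delta\mp q)-2\cos\delta\ge\pm\nu$. At $p=-z$,
concavity of $M$ and \eqref{hc} now give
\begin{align*}
h-m_-&\ge h-M'z-\frac\nu{W(\Omega+z)}=\frac hc,\\
h-m_+&\ge h+M'z+\frac\nu{W(\Omega-z)}=hc+(c-1)\big[h(c-1)-M'z(c+1)\big]>hc .
\end{align*}
Thus $\det\cM=(h-m_+)(h-m_-)-h^2>0$, as required.
\end{proof}

\subsection{Explicit windows for all $N$}

\begin{theorem}\label{th:explicit}
(a) Let $\Omega\ge8$ and $5\Omega+2\le\gamma\le2\Omega+\Omega^3/16$. Then the wave
\eqref{SW} exists for every $N\ge2$ and every $\delta$. It is stable if and only if
$\cos\delta\le0$.

(b) Fix $\Omega>2$ and $\gamma>1+1/\lambda$ with $\gamma\ne\bar\gamma$, where
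$\bar\gamma$ is given by \eqref{gbar}. For all sufficiently large $N$, uniformly in
$\delta$, the wave exists, and it is stable if and only if $\cos\delta\le0$ and
$\gamma<\bar\gamma$.

(c) Let $\delta=\pi$. Then $\gamma_-=g$, so there is no lower threshold. If $\Gamma_N$
attains its maximum at a point $p_N^*\in J_N$, then $\gamma_+=\Gamma_N(p_N^*)$. Such a
point exists, with $p_N^*\le\Omega-2$, for every $N$ if $\Omega\ge8$, and for all large
$N$ at any fixed $\Omega>2$.
\end{theorem}

The interval in (a) is non-empty for every $\Omega\ge8$. By (b), stable incommensurate
waves exist for every $\lambda<\lambda_c$, that is, at every frequency at which a single
breather has an interval of stability.

\begin{proof}
(a) Existence follows from \eqref{exist}, since $g\le\Omega$ and $\rho\le1/4$. Let
$\cos\delta\le0$. Apply Lemma~\ref{l:test} with $N_0=2$, $\check p=1/3$ and
$\hat p^{\,2}=(\Omega^2+8)/2$. The condition $\hat p\le\Omega-2$ is equivalent to
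$\Omega\ge8$, and $A(\hat p)=\hat p-4/(\Omega+\hat p)>0$. The upper bound on $\gamma$
is $\Gamma_2(\hat p)$, by \eqref{G2}. Also $W(\Omega-1/3)\ge\Omega-1/3>6$.

By \eqref{M}, $M'\le1+2/\Lambda^2$. The lower bound in the lemma is therefore at most
\[
\Omega+\Big(1+\frac2{\Omega^2}\Big)\Big(4\Omega+\frac23\Big)\quad(N=2),\qquad
\Omega+\frac{19}{18}\Big(2\Omega+\frac23\Big)\quad(N\ge3).
\]
Both numbers are less than $5\Omega+2$. Theorem~\ref{th:window} covers $\cos\delta>0$.

(b) As $N\to\infty$, $M(E,\theta)\to\sqrt{E^2-4}$ together with its $E$-derivatives,
uniformly in $\theta$ and locally uniformly in $E>2$. Put $g_\infty=\sqrt{\Omega^2-4}$.
The existence threshold tends to $g_\infty/(1-\lambda)=1+1/\lambda$. For fixed
$p\in(0,\Omega-2)$, $\Gamma_N(p)$ has a limit $\Gamma_\infty(p)$. Taylor expansion of
\eqref{Gamma} gives
\[
\lim_{p\to0}\Gamma_\infty(p)=g_\infty+\tfrac12\Omega^2g_\infty=\bar\gamma .
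\]
If $\gamma<\bar\gamma$, fix $\hat p<\Omega-2$ with $\gamma<\Gamma_\infty(\hat p)$. Then
fix $\check p<\hat p$ with $2\check p\,\Omega/g_\infty<\gamma-g_\infty$. Since
$W(\Omega-\check p)\to\infty$, Lemma~\ref{l:test} applies with $N_0=N$ for large $N$.

If $\gamma>\bar\gamma$, use $R(0,0)=-M''/M'^2$, evaluated at $(\Omega,\delta)$. Then
$hR(0,0)$ tends to $(\gamma-g_\infty)/(\bar\gamma-g_\infty)>1$, which violates
\eqref{VK}. The case $\cos\delta>0$ is again Theorem~\ref{th:window}.

(c) Here $y=-x<0$ for $0<q\le\pi$, so $U=\infty$. The function $\Phi$ is even in $p$ and
strictly convex on $I_+$. For $p\in J_N$ we have $m_+>0>m_-$, and both decrease as $q$
increases to $\pi$. Hence
\[
\Phi(p,q)\uparrow\Phi(p,\pi)=\frac1A-\frac1B=\frac2{\Gamma_N(p)-\hat g_N}.
\]
It follows that $V(q)\le\Phi(p_N^*,\pi)$. The limit function is strictly convex with its
minimum at the interior point $p_N^*$. So the minima $V(q)$ of the convex functions
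$\Phi(\cdot,q)$ converge to $\Phi(p_N^*,\pi)$. This gives $\gamma_+=\Gamma_N(p_N^*)$.

For $N=2$ the last claim follows from \eqref{G2}. In general, $\Phi(p,\pi)\to\infty$ at
the left end of $J_N$. So $p_N^*\le\Omega-2$ holds if $A(\Omega-2)>0$ and
$\partial_p\Phi(\Omega-2,\pi)\ge0$. Since $M(2,0)=0$ and $M'(2,0)=N$, the second
condition reads
\[
\frac N{\hat g_N^2}\ge\frac{M'(2\Omega-2,0)}{A(\Omega-2)^2}.
\]
As $N\to\infty$, the left side diverges, while $A(\Omega-2)$ and the right side have
positive finite limits. For $N\ge3$ and $\Omega\ge8$, comparison with $N=2$ gives
$A(\Omega-2)\ge\Omega-2-2/(\Omega-1)\ge5\Omega/7$. Also $\hat g_N\le\Omega$ and
$M'(2\Omega-2,0)\le73/72$. The condition holds because
$\frac{73}{72}\cdot\frac{49}{25}<3$.
\end{proof}

For $N=2$ and $\Omega^2>8$, part (c) gives $\gamma_+=2\Omega+\Omega^3/16$, in agreement
with~\cite{PLRL}.

\subsection{A window with two ends: $N=2$, $\delta=\pi/2$}

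The lower threshold does occur. Here $g=\Omega-2/\Omega$, and the wave exists for
$\gamma>\Omega+\sqrt2$. With $\Omega_1=\Omega+2/\Omega$ and $\nu=2\sin q$,
\[
\chi=p^4-(\Omega_1p-\nu)^2+2hp(\Omega_1p-\nu)-2h\Omega p^2 .
\]
For $\nu>0$ put $z=\Omega_1-\nu/p$. The dispersion relation becomes
\[
G(z):=(z-\Omega_1)^2(z^2-2hz+2h\Omega)=\nu^2 .
\]
Stability means four real solutions for every $\nu\in(0,2]$. Letting $\nu\to0$ shows
that $h\ge2\Omega$ is necessary. For such $h$ the quadratic factor has real zeros
$z_1\le z_2$, with $z_2>\Omega_1$. Stability is then equivalent to
\[
z_1>\Omega_1\qquad\text{and}\qquad\max_{[\Omega_1,z_1]}G\ge4 .
\]
For $z>\Omega$, $G$ decreases with $h$, and so does $z_1$. At $h=2\Omega$ the maximum
equals $(g/2)^4$. The window is therefore non-empty exactly when $\Omega\ge2+\sqrt2$,
and it begins at
\[
\gamma_-=5\Omega-2/\Omega .
\]
For these $\Omega$ the wave is unstable where it first appears, and stronger
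non-linearity stabilises it. The example also shows that the bound $5\Omega+2$ in
Theorem~\ref{th:explicit}(a) is optimal to leading order.

\subsection{Random and other irregular arrays}\label{s:random}

Let $\phi$ be a bounded real solution whose high sites are the $n_k$ of
section~\ref{s:irr}, with amplitudes $b_k$. Define diagonal operators on the high sites
by $\bh={\rm diag}(\gamma/2b_k)$ and $\bg=\gamma-2\bh$. We extend operators on the high
sites by zero to the whole lattice. A perturbation $\xi+i\zeta$ of $\phi$, with $\xi$
and $\zeta$ real, obeys
\begin{equation}\label{L}
\dot\xi=L_-\zeta,\qquad\dot\zeta=-L_+\xi,\qquad
L_-=\Omega-\Delta-\bg,\qquad L_+=L_--2\bh .
\end{equation}
Define
\[
\gamma_N^*=\sup\{\Gamma_N(p):\ p\in J_N,\ p<\Omega-2\},
\]
with $\gamma_N^*=-\infty$ if the set is empty.

\begin{theorem}\label{th:random}
Let all the spacings be at least $N\ge2$.

(a) If the signs at the high sites alternate and $\gamma<\gamma_N^*$, the array is
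stable. Moreover, for some constant $c_0$, the solutions of \eqref{L} satisfy in $\ell^2$
\[
\|\xi(t)\|\le c_0\|(\xi,\zeta)(0)\|,\qquad
\|\zeta(t)\|\le c_0(1+|t|)\,\|(\xi,\zeta)(0)\| .
\]

(b) If two consecutive high sites have the same sign, the array is unstable.

(c) If $p_N^*\le\Omega-2$, then $\gamma_N^*$ equals $\gamma_+$ for the periodic wave
with period $N$ and $\delta=\pi$. The bound in (a) is then optimal. This applies for all
$N$ if $\Omega\ge8$, and for all large $N$ at any $\Omega>2$.
\end{theorem}

\begin{proof}
The sequence $(\phi_{n_k})$ is annihilated by $\bM(\Omega)-\bg$. For finitely supported
real $f$, \eqref{form} therefore gives
\begin{equation}\label{gs}
\big\langle\phi f,(\bM(\Omega)-\bg)\phi f\big\rangle
=\sum_k\frac{\sinh\kappa}{\sinh\ell_k\kappa}\,
\phi_{n_k}\phi_{n_{k+1}}(f_{k+1}-f_k)^2 .
\end{equation}

(a) Choose $p\in J_N$ with $p<\Omega-2$ and $\gamma<\Gamma_N(p)$. By \eqref{bk},
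$\bg\le\hat g_N$ and $\bh\ge\hat h$. By \eqref{gs}, $\bM(\Omega)-\bg\le0$. Now
\eqref{comp} shows that $\bM(E)-\bg$ is strictly negative for $2<E<\Omega$, and at least
$A(p)>0$ for $E\ge\Omega+p$. The spectrum of $L_-$ thus lies in
$(-p,0]\cup[\Omega-2,\infty)$. Consequently
\[
K=(L_-^2-p^2)^{-1}\ \text{ exists},\qquad C=L_-K\ge0 .
\]

Put $X=\bM(\Omega+p)-\bg$ and $Y=\bg-\bM(\Omega-p)$. Both are strictly positive, and
$PCP=\frac12(X^{-1}-Y^{-1})$. From \eqref{comp} and \eqref{Q},
\[
X-\tau^2Y-(1-\tau)^2\bh
=\bM(\Omega+p)+\tau^2\bM(\Omega-p)-(1+\tau^2)\gamma+(1+\tau)^2\bh\ge Q>0 .
\]
The minimum of $\langle v_1,Yv_1\rangle+\langle v_2,\bh v_2\rangle$ over $v_1+v_2=v$ is
$\langle v,(Y^{-1}+\bh^{-1})^{-1}v\rangle$; this is the parallel sum of Anderson and
Duffin~\cite{AD}. Taking $v_1=\tau v$ gives $X\ge(Y^{-1}+\bh^{-1})^{-1}+Q$. Inversion
shows that $(2\bh)^{-1}-PCP$ is strictly positive on the high sites. Let $\Xi\ge0$ be
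its inverse there. It satisfies
\[
\Xi=2\bh+2\bh\,C\,\Xi=2\bh+2\,\Xi\,C\,\bh .
\]

Since $L_-L_+-p^2=K^{-1}(1-2C\bh)$, this operator has the bounded inverse
$Z=(1+C\Xi)K$. Using $L_-C=1+p^2K$, we find
\[
L_+Z=C+p^2K\Xi K\ge0,\qquad ZL_-=C+C\Xi C\ge0 .
\]
Both operators are symmetric. Consider
\[
\mathcal E=\langle\xi,L_+Z\xi\rangle+\langle\zeta,ZL_-\zeta\rangle .
\]
Along \eqref{L},
\[
\tfrac12\dot{\mathcal E}=\langle\xi,L_+ZL_-\zeta\rangle
-\langle L_+\xi,ZL_-\zeta\rangle=0 .
\]
The operator $L_+$ is invertible, because its Schur complement satisfies
$\bM(\Omega)-\gamma\le\Omega-\gamma<0$. So $L_+Z$ is non-negative and invertible, hence
strictly positive. Conservation of $\mathcal E$ now bounds $\xi$. Integrating
$\dot\zeta=-L_+\xi$ bounds $\zeta$. The flow grows at most linearly in both directions
of time, so its frequency spectrum is real.

(b) Suppose $\phi_{n_0}\phi_{n_1}>0$. In \eqref{gs} take $f_k=0$ for $k\le0$ and
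$f_k=\max(1-(k-1)/l,0)$ for $k\ge1$. The bond $k=0$ contributes a fixed positive amount,
and all the others contribute $O(1/l)$. So $\bM(\Omega)-\bg$ has some positive spectrum.

For $\sigma\ge0$ write $\bM(\Omega\pm i\sigma)-\bg=\bm_1\pm i\bm_2$, with $\bm_1,\bm_2$
self-adjoint. By \eqref{bM}, $\bm_1$ is bounded uniformly in $\sigma$, and
\[
\bm_2\ge\sigma,\qquad 2\bh-\bm_1\ge\gamma-\Omega>0 .
\]
The frequency $i\sigma$ belongs to the spectrum exactly when
$\bigl(\begin{smallmatrix}L_+&i\sigma\\i\sigma&L_-\end{smallmatrix}\bigr)$ is not
invertible. Eliminating the low sites gives
$\bigl(\begin{smallmatrix}\bm_1-2\bh&i\bm_2\\i\bm_2&\bm_1\end{smallmatrix}\bigr)$.
Eliminating the first component then leaves the self-adjoint operator
\[
\bm_1-\bm_2(2\bh-\bm_1)^{-1}\bm_2 .
\]
The top of its spectrum is continuous in $\sigma$. It is positive at $\sigma=0$ and
tends to $-\infty$ as $\sigma\to\infty$. It therefore vanishes at some $\sigma>0$, which
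proves instability.

(c) This follows from Theorems~\ref{th:window} and~\ref{th:explicit}(c).
\end{proof}

For example, if $\Omega\ge8$, every infinite alternating array without adjacent high
sites exists and is stable for $\Omega/(1-\lambda)<\gamma<2\Omega+\Omega^3/16$. The
threshold found in~\cite{PLRL} for one periodic wave is thus the optimal common bound
for this whole class, including its random and quasi-periodic members.

\medskip
In conclusion, the waves \eqref{SW} obey one stability law for all periods and phase
steps. The rationality of $\delta/2\pi$ plays no role in it. In the regimes of
Theorem~\ref{th:random}(c), no alternating array with a given least spacing loses
stability before the periodic one. All these statements concern the linearised
equation. Non-linear stability remains open, as does the optimality of $\gamma_N^*$
outside those regimes.

\begin{thebibliography}{99}
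\bibitem{Aubry} S. Aubry, Physica D 103 (1997) 201.
\bibitem{KP} Yu.S. Kivshar, M. Peyrard, Phys. Rev. A 46 (1992) 3198.
\bibitem{M1} A.M. Morgante, M. Johansson, G. Kopidakis, S. Aubry, Phys. Rev. Lett. 85
(2000) 550; arXiv:nlin/0005068.
\bibitem{M2} A.M. Morgante, M. Johansson, G. Kopidakis, S. Aubry, Physica D 162 (2002)
53; arXiv:nlin/0104025.
\bibitem{PKF} D.E. Pelinovsky, P.G. Kevrekidis, D.J. Frantzeskakis, Physica D 212
(2005) 1; arXiv:nlin/0410005.
\bibitem{PKS} R. Parker, P.G. Kevrekidis, B. Sandstede, Existence and spectral stability
of multi-pulses in discrete Hamiltonian lattice systems, arXiv:1910.11864.
\bibitem{BR} J.C. Bronski, Z. Rapti, Modulational instability for nonlinear
Schr\"odinger equations with a periodic potential, arXiv:nlin/0504052.
\bibitem{PLRL} S. Panda, A. Lahiri, T.K. Roy, A. Lahiri, Standing waves in a non-linear
1D lattice: Floquet multipliers, Krein signatures, and stability, arXiv:nlin/0410001.
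\bibitem{LPR1} A. Lahiri, S. Panda, T.K. Roy, Phys. Rev. Lett. 84 (2000) 3570.
\bibitem{LPR2} A. Lahiri, S. Panda, T.K. Roy, Breathers in a discrete nonlinear
Schr\"odinger type model: exact stability results, arXiv:nlin/0204001.
\bibitem{WN} B. Wu, Q. Niu, Phys. Rev. A 64 (2001) 061603.
\bibitem{SK} A.A. Sukhorukov, Yu.S. Kivshar, Phys. Rev. E 65 (2002) 036609;
arXiv:nlin/0108006. See also arXiv:nlin/0105073.
\bibitem{Langer} H. Langer, Spectral functions of definitizable operators in Krein
spaces, Lecture Notes in Math. 948, Springer, 1982, p.~1.
\bibitem{Jones} C.K.R.T. Jones, Ergodic Theory Dynam. Systems 8* (1988) 119.
\bibitem{Grillakis} M. Grillakis, Comm. Pure Appl. Math. 41 (1988) 747.
\bibitem{AD} W.N. Anderson, R.J. Duffin, J. Math. Anal. Appl. 26 (1969) 576.
\end{thebibliography}

\end{document}
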